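\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tango Trees on a Wide Reference Tree\\ Have Optimal Worst-Case Access Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bose, Dou\"ieb, Dujmovi\'c and
Fagerberg that an online binary search tree can be
$O(\log\log n)$-competitive while spending $O(\log n)$ time on every access.
The tango tree algorithm itself has both properties, once each node of its
reference tree holds about $\log n$ keys instead of one.
\end{abstract}

\section{Introduction}

A \emph{binary search tree} (BST) on $n$ keys can be judged by its slowest
access, or by the total time it spends on a sequence of accesses. By the first
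measure, balanced trees are optimal with $O(\log n)$ time. By the second they
can be far from optimal, as a tree that reshapes itself may exploit patterns in
the sequence. Let $\OPT(X)$ be the least cost at which a BST can serve a
sequence $X$ that it knows in advance. An online BST is
$c(n)$-\emph{competitive} if its own cost is always $O(c(n)\,\OPT(X))$.

Sleator and Tarjan~\cite{splay} conjectured that splay trees have a constant
competitive ratio. The best ratio proved for any BST is $O(\log\log n)$, first
attained by the \emph{tango trees} of Demaine \emph{et al.}~\cite{tango}. It is
shared by multi-splay trees~\cite{multisplay}, by chain-splay
trees~\cite{chainsplay} and, according to a recent preprint, by
Greedy~\cite{greedy}. These guarantees concern whole sequences. One access to a
tango tree can take $\Theta(\log n\log\log n)$ time.

Bose, Dou\"ieb, Dujmovi\'c and Fagerberg~\cite{zipper} showed that the ratio
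$O(\log\log n)$ is compatible with $O(\log n)$ time per access. Their
\emph{zipper trees} store each preferred path of a tango tree as two pairs of
lists above a red-black tree. The lists are refilled by a process that is
suspended and resumed across accesses, and that needs a special split operation
working next to the root. A second proof comes from the general transformation
of Bose, Collette, Fagerberg and Langerman~\cite{deamortize}, applied to
multi-splay trees. It simulates a given BST within logarithmic height, by
storing its heavy paths in weighted stacks, and then de-amortizes the
simulation.

Here we prove the theorem with no new path structure, no simulation and no
postponed work. A tango tree pays $O(\log\log n)$ for each change of preferred
child, and an access makes at most one such change per level of the reference
tree. We therefore use a reference tree with fewer levels. With $\log n$ keys
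per node, it has $O(\log n/\log\log n)$ of them. A preferred path then holds
$O(\log^2 n)$ keys, so a change still costs $O(\log\log n)$, and an access
costs $O(\log n)$. We call the result a \emph{wide tango tree}.

The ingredients are known. Preferred paths, and the way they are cut and
joined, are from~\cite{tango}, and the lower bound is a multiway form of
Wilber's~\cite{wilber}. Raising the degree of a tree to lower its height is a
familiar device. Multiway nodes are also stored as red-black trees in the paper
on Belga B-trees~\cite{belga}, which adapts tango trees to B-trees but keeps
the reference tree binary. Our contribution is the observation that widening
the reference tree is enough for the worst-case bound. The only result we use
without proof is that red-black trees support search, split and concatenation
in logarithmic time.

Section~\ref{prelim} fixes the model, proves the lower bound and states the
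operations on red-black trees. Section~\ref{wide} describes and analyzes wide
tango trees.

\section{Preliminaries}
\label{prelim}

\subsection{BST Model}
\label{model}

We work in the model of~\cite{wilber}, in the form used in~\cite{zipper}. A
node holds a key, pointers to its parent and children, and $O(\log n)$ further
bits, but no other pointers. An access to $x$ starts with a single pointer at
the root. The pointer moves along edges and must visit $x$. The nodes it touches
may be modified and rearranged, subject to key order, and their number is the
cost of the access. Thus the touched nodes form a connected set containing the
root and $x$, and the subtrees hanging from this set keep their shape. In our
upper bounds we also count repeated visits and all computation.

The key set is fixed, and an access sequence $X=(x_1,\dots,x_m)$ consists of
keys from it. Since a node can store its rank, we identify the keys with
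$1,\dots,n$. Logarithms are binary, and $n\ge4$. We write $\OPT(X)$ for the
least cost of serving $X$ from an initial tree of one's choice, and
$\OPT(X,T_0)$ for the least cost from a given initial tree $T_0$. Both are at
least $m$.

\subsection{Interleave Lower Bound}

A \emph{reference tree} $P$ is a static multiway search tree on the keys. To
distinguish its nodes from those of a BST, we call them \emph{blocks}. The keys
in a block $v$ and its descendants form an interval, denoted $I(v)$.

Each block has at most one \emph{preferred child}, and initially it has none.
Whenever a key of $I(w)$ is accessed, where $w$ is a child of $v$, the block $w$
becomes the preferred child of $v$. If it was not so already, we say that $v$
\emph{switches} to $w$. Preferred children change in no other way.

The following is Wilber's first bound~\cite{wilber,tango} for a multiway
reference tree. Like Wilber, we prove it by counting rotations.

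\begin{lemma}
\label{lower}
Suppose that $X$ causes $s$ switches, and that these occur at $f$ distinct
blocks. Then $s\le 3\,\OPT(X)+f$.
\end{lemma}

\begin{proof}
A BST on $c$ nodes can be turned into a right path by fewer than $c$ rotations,
each adding a node to the right spine. Hence it can be turned into any other
BST on these nodes by fewer than $2c$ rotations~\cite{culik}. An access to $x$
of cost $c$ can therefore be replayed with at most $3c$ rotations: rotate $x$ to
the root, and then give the touched nodes their final shape. Replaying an optimal
execution gives a sequence of at most $3\,\OPT(X)$ rotations, during which
$x_1,\dots,x_m$ are at the root at some moments $t_1\le\dots\le t_m$.

Since $I(v)$ is an interval, in any BST exactly one of its keys is an ancestor
of all the others. Call this key the \emph{leader} of $v$. Suppose that a
rotation lifting $y$ above its parent $z$ changes the leader of $v$. Only $z$
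loses descendants, so the old leader is $z$, and it loses a descendant in
$I(v)$. The key $y$ either is this descendant or lies between it and $z$ in key
order, so $y\in I(v)$. As $y$ inherits all descendants of $z$, the new leader
is $y$.

Now consider a switch at $v$ other than the first, caused by $x_j$. Let the
previous switch at $v$ be to $w$, caused by $x_i$. The leader of $v$ is
$x_i\in I(w)$ at moment $t_i$, and $x_j\notin I(w)$ at moment $t_j$. So some
rotation between these moments lifts a key $y\in I(v)\setminus I(w)$ above its
parent $z\in I(w)$. Charge the switch to this rotation.

The rotation determines $v$, as the deepest block whose interval contains both
$y$ and $z$. Different switches at $v$ are charged to rotations in disjoint
periods. Hence no rotation is charged twice, and $s-f\le3\,\OPT(X)$.
\end{proof}

\subsection{Auxiliary Trees}
\label{aux}

As in~\cite{tango}, our BST is made of red-black trees~\cite{redblack} hanging
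from one another, called \emph{auxiliary trees}. The root of each, except the
top one, is \emph{marked}. An operation on a red-black tree treats a marked
child as an empty subtree, so whatever hangs there is carried along unchanged.
Besides searching, we use two classical operations; see~\cite[Chapter~4]{tarjan},
and~\cite[Section~3]{tango} for this formulation.
\begin{itemize}
\item \emph{Split at $x$.} Given a red-black tree containing $x$, make $x$ its
root, with a red-black tree on the smaller keys to its left and one on the
larger keys to its right.
\item \emph{Concatenate at $x$.} Given a node $x$ with a red-black tree,
possibly empty, on either side, rearrange the three into one red-black tree.
\end{itemize}
When the red-black trees involved have at most $k\ge2$ nodes, a search, a split
and a concatenation each take $O(\log k)$ worst-case time.

\section{Wide Tango Trees}
\label{wide}

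Let $b=\lceil\log n\rceil$. We build the reference tree $P$ recursively from
the interval $\{1,\dots,n\}$. An interval of at most $b$ keys becomes a single
block. From an interval of $N>b$ keys, we put into the root block $b$ keys that
divide the others as evenly as possible into $b+1$ intervals, and we recurse on
the nonempty ones. Each has at most $\lceil (N-b)/(b+1)\rceil\le N/(b+1)$ keys.
The number $H$ of levels of $P$ therefore satisfies
\begin{equation}
\label{height}
H\;\le\;1+\frac{\log n}{\log(b+1)}\;\le\;1+\frac{\log n}{\log\log n}.
\end{equation}

For a block $w$ with $I(w)=\{\ell+1,\dots,r-1\}$, call $\ell$ and $r$ the
\emph{delimiters} of $w$. A delimiter of $w$ is either a key of its parent or a
delimiter of its parent. By induction, \emph{every delimiter of $w$ other than
$0$ and $n+1$ is stored in a proper ancestor of $w$}.

\subsection{Path Representation}

For a block $u$, the \emph{preferred path} $\pi(u)$ starts at $u$ and follows
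preferred children as far as they exist. A \emph{side block} of $\pi(u)$ is a
block that is not on this path but whose parent is. The intervals of the side
blocks partition the keys of $I(u)$ not stored on $\pi(u)$. Any two of these
intervals are separated by a key stored on $\pi(u)$, namely the right delimiter
of the left one.

A \emph{representation} of $u$ is a BST on $I(u)$, defined recursively. Its top
part is one red-black tree on all keys of all blocks of $\pi(u)$. For each side
block $w$, a representation of $w$ with its root marked hangs from this tree, at
the place dictated by key order. By the separation just noted, these places are
distinct.

A \emph{wide tango tree} $T$ is a representation of the root of $P$. We call
the preferred path from that root the \emph{root path}, and denote its
auxiliary tree by $A$. Every auxiliary tree has at most $bH=O(\log^2n)$ nodes,
so each operation of Section~\ref{aux} takes $O(\log\log n)$ time.

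The tree $P$ is not stored. We take the smallest key of a block as its
\emph{name}, and keep two kinds of labels, each of $O(\log n)$ bits.
\begin{itemize}
\item The marked root of a representation of $w$ stores the delimiters of $w$
and the name of the parent of $w$.
\item The node whose key is the name of $v$ stores the delimiters of the
preferred child of $v$, if there is one.
\end{itemize}
The initial tree $T_0$ is a wide tango tree for the state in which no block has
a preferred child.

\subsection{Maintaining Wide Tango Trees under Accesses}

One procedure both cuts and extends the root path.

\paragraph{FLIP:}
The input is the pair of delimiters $\ell,r$ of a block $w$ whose parent $v$ is
on the root path. Apart from the values $0$ and $n+1$, they are stored in
proper ancestors of $w$, and so they are nodes of $A$.
\begin{enumerate}
\item Split $A$ at $\ell$, and then split the red-black tree to the right of
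$\ell$ at $r$. The left subtree $U$ of $r$ in $T$ now holds exactly the keys of
$I(w)$.
\item Mark the root of $U$ if it is unmarked, and unmark it otherwise.
\item Concatenate at $r$, and then at $\ell$.
\end{enumerate}
If $\ell=0$, we omit the operations at $\ell$ and split $A$ itself at $r$. If
$r=n+1$, we omit the operations at $r$, and $U$ is the right subtree of $\ell$.
These two cases cannot occur together, since $w$ is not the root of $P$.

\begin{lemma}
\label{flip}
If $w$ is the preferred child of $v$, flipping $w$ gives a wide tango tree in
which $v$ has no preferred child. If $v$ has no preferred child, flipping $w$
gives one in which $v$ prefers $w$. In both cases all other preferences are
unchanged, and the time is $O(\log\log n)$.
\end{lemma}

\begin{proof}
Step~1 leaves intact the representations hanging from $A$. In the first case,
the keys of $A$ in $I(w)$ are those of $\pi(w)$, and after the splits they form
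a red-black tree at the top of $U$. From it hang the representations of the side
blocks of $\pi(w)$. So $U$ is a representation of $w$. Step~2 marks it, and
step~3 gathers the rest of $A$, that is, the keys on the path from the root of
$P$ to $v$, into one red-black tree.

In the second case, $w$ is a side block of the root path, so $U$ is its
representation. Step~2 unmarks it, and step~3 gathers the keys of $A$ and of
$\pi(w)$ into one red-black tree. These are the keys of the new root path, and
the representations hanging from them are those of its side blocks.

Either way, we perform at most two splits and two concatenations, each on at
most $bH$ nodes.
\end{proof}

\paragraph{ACCESS:}
To access $x$, repeat the following round.
\begin{enumerate}
\item Search for $x$ in $A$, starting from the root of $T$. If $x$ is found,
stop.
\item Otherwise the search arrives at a marked node. It is the root of the
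representation of the side block $w$ with $x\in I(w)$. Read there the
delimiters of $w$ and the name of its parent $v$.
\item Search $A$ for the name of $v$. If the label there shows that $v$ has a
preferred child $w'$, flip $w'$, and label the newly marked node with the
delimiters of $w'$ and the name of $v$.
\item Flip $w$. Search again for the name of $v$, and store there the
delimiters of $w$.
\end{enumerate}

By Lemma~\ref{flip}, every round but the last switches a block to the child
whose interval contains $x$, as the access requires. The labels remain correct,
since a hanging representation is not restructured until its root is unmarked.
When $x$ is found in $A$, its block is on the root path, so no required switch
is missing. An access causing $k$ switches thus has exactly $k+1$ rounds, and
each round takes $O(\log\log n)$ time. Both bounds follow from this.

\begin{thm}
\label{main}
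The wide tango tree is a deterministic online BST that is
$O(\log\log n)$-competitive and takes $O(\log n)$ worst-case time per access.
More precisely, its total time on any sequence $X$ is both
\[
O\bigl(\OPT(X,T_0)\log\log n\bigr)
\qquad\text{and}\qquad
O\bigl((\OPT(X)+n/\log n)\log\log n\bigr).
\]
\end{thm}

\begin{proof}
An access to $x$ switches only proper ancestors of the block of $x$, each at
most once. So it has at most $H$ rounds, and by~\eqref{height} it takes
$O(H\log\log n)=O(\log n)$ time.

With $s$ and $f$ as in Lemma~\ref{lower}, the whole sequence takes
$m+s\le4\,\OPT(X)+f$ rounds. It remains to bound $f$. A block that switches has
a child, and hence holds $b$ keys. Thus $f\le n/\log n$, which gives the second
bound.

For the first, note that in $T_0$ the keys of each $I(v)$ form a subtree rooted
at a key of $v$. If $v$ ever switches, then a key of $I(v)$ is accessed. Any
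execution starting from $T_0$ must therefore enter this subtree, and the first
time it does so, it touches the root of the subtree. These roots are distinct
for distinct blocks, so $f\le\OPT(X,T_0)$. Since also $\OPT(X)\le\OPT(X,T_0)$,
there are at most $5\,\OPT(X,T_0)$ rounds.
\end{proof}

When the optimum chooses its own initial tree, some additive term is
unavoidable, because it serves a single access at cost~$1$. The analyses
in~\cite{tango,zipper} have the term $n$ where Theorem~\ref{main} has
$n/\log n$.

\subsection{Wide Tango Trees and the BST Model}

The structure obeys all the restrictions of Section~\ref{model}. A node stores
its rank, its color and black height, a mark bit and at most two labels. The
labels are integers, and the nodes they refer to are found by ordinary searches
from the root, whose cost we have counted. An access needs $O(1)$ words of
working memory, and leaves no work pending.

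The classical split and concatenation consist of rotations at the moving
pointer. A concatenation at $x$ rotates $x$ down the inner spine of the side of
greater black height until the black heights agree, and then rebalances as after
an insertion. A split at $x$ rotates $x$ upwards, concatenating at its former
parent after each rotation. Neither is ever interrupted, so there is no need to
keep their rotations near the root, as there is in~\cite{zipper}.

\section{Conclusion}

The extra factor $\log\log n$ in the worst case of tango trees comes from
maintaining a preference at each of $\log n$ levels. A block of $\log n$ keys
stands for about $\log\log n$ levels of a binary reference tree, and maintains a
single preference for all of them. This removes the factor from the worst case,
while the logarithm of the size of a preferred path only doubles.

\end{document}
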